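# Nonuniqueness of minimal reductions of orthogonal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodski and Lytchak asked whether two reduced representations of compact Lie groups with isometric orbit spaces must be orbit equivalent. We show that the answer is negative, already for two representations of $\mathbf{Sp}(1)\times\mathbf{Sp}(1)\times\mathbf{Sp}(2)$ in dimension $24$. The isometry is found on a $k$-section of a larger group. We classify all representations that are quotient equivalent to our examples, and deduce that every positive integer is the number of minimal reductions of some representation.

## 1 Introduction

Two orthogonal representations $(G,V)$ and $(G',V')$ of compact Lie groups are called *orbit equivalent* if some isometry $V\to V'$ takes orbits onto orbits. They are called *quotient equivalent* if the metric spaces $V/G$ and $V'/G'$ are isometric. The second relation is much coarser than the first. For instance, a polar representation [D] is quotient equivalent to the action of a finite group on a section. Gorodski, Olmos and Tojeiro [GOT] extended this picture by means of *$k$-sections*, which are subspaces containing the normal spaces of the principal orbits wherever they meet them. The action of the stabilizer of a $k$-section has the same orbit space as the original action, and the minimal $k$-section is unique up to translation by the group.

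Gorodski and Lytchak [GL1] call a representation *reduced* if the dimension of its group is the least possible in its quotient equivalence class. We refer to the reduced members of the class of $(G,V)$ as its *minimal reductions*. The list of basic problems in [GL1, §1.4] begins with the question of their uniqueness (Question 1.2 in the arXiv version):

> *If two effective reduced representations have isometric orbit spaces, are they orbit equivalent?*

The answer is positive for finite groups [Sw], and hence for polar classes. It is also positive for a class containing one member whose identity component acts irreducibly and another whose identity component acts reducibly [GL1]. In a related direction, Mendes [M] proved that the isometries in the identity component of the isometry group of $V/G$ lift to $V$. Noncongruent foliations of a sphere with isometric leaf spaces are known [FKM, R], but those examples involve inhomogeneous foliations.

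We answer the question in the negative.

**Theorem 1.** *Let $(s,t,A)\in\mathbf{Sp}(1)\times\mathbf{Sp}(1)\times\mathbf{Sp}(2)$ act on $(x,y,u,v)\in\mathbf H\oplus\mathbf H\oplus\mathbf H^2\oplus\mathbf H^2$ in the following two ways:*

$$\begin{array}{|c|c|}
\hline
\text{image of }(x,y,u,v)&\text{an invariant}\\
\hline
(x\bar s,\ sy\bar t,\ Au\bar t,\ Av)& x\,y\,(u^*v)\\
(x\bar s,\ ty,\ Au\bar s,\ Av\bar t)& x\,(u^*v)\,y\\
\hline
\end{array}$$

*Both representations are effective and reduced, and their orbit spaces are isometric. They are not orbit equivalent.*

These examples belong to a family whose quotient equivalence classes can be described completely. To each word $\mathbf n=(n_1,\dots,n_r)$ of positive integers, $r\ge2$, we attach a representation of a product of symplectic groups, called the *chain* of $\mathbf n$. The *type* of $\mathbf n$ is the pair $(a,b)$, where $a$ is the number of letters equal to $1$ and $b=r-a$. The table displays the chains of $(1,1,2)$ and $(1,2,1)$.

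**Theorem 2.**

*(a) A representation of a compact Lie group, connected or not, is quotient equivalent to the chain of $\mathbf n$ if and only if it is orbit equivalent to the chain of a word of the same type.*

*(b) Two chains are orbit equivalent if and only if their words are equal or are the reverse of each other.*

*(c) Up to orbit equivalence, the minimal reductions of a chain are the chains of the words of the same type in the letters $1$ and $2$.*

**Theorem 3.** *For every $N\ge1$, some representation of a compact connected Lie group has exactly $N$ minimal reductions up to orbit equivalence. For every $a\ge1$, there are at least $\frac12\binom{2a}{a}$ reduced representations of dimension $20a$ that are quotient equivalent and pairwise not orbit equivalent.*

Uniqueness is not restored by recording the usual additional data on the orbit space. The isometries between our minimal reductions preserve the dimensions of all orbits and the volumes of the principal ones. They also induce isomorphisms of the graded algebras of invariants that commute with the Laplacian (Proposition 3.4). On the other hand, all our examples are reducible, and we do not decide the question for irreducible representations.

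The construction rests on the principle of [GOT] that the transverse geometry of an action can be read inside a $k$-section. A reduced representation has no proper $k$-section, so we apply the principle to a larger group. The orbits of a chain are separated by some norms and by an ordered product of $r$ quaternions. After one more factor $\mathbf{Sp}(1)$ is added to the group, there is a $k$-section on which these quaternions are complex numbers, so their order no longer matters. Every distance in the original orbit space turns out to be realized in this $k$-section. The order can nevertheless be recovered from the orbits.

Some ingredients have earlier sources. Enlarging a group in order to obtain a smaller fixed point set is a device of Straume [St], who kept the orbits unchanged. When all letters are $1$, our enlarged group and its principal isotropy group appear, for a different purpose, in [GL2, §2]. The metric recognition of invariant subspaces is due to [GL1, §5], and Lemma 4.4 is close to the characterization of the standard diagonal representations in [MR].

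Section 2 recalls what we need about $k$-sections. Chains are introduced in Section 3, where the isometries are constructed (Theorem 3.3). Section 4 studies the effect of an isometry of orbit spaces on summands and slices. Section 5 contains the classification (Theorem 5.1) and the proofs of Theorems 1, 2 and 3.

## 2 Distances and $k$-sections

All representations are orthogonal and all groups are compact. A *$k$-section* of $(K,V)$ is a linear subspace $\Sigma$ that meets every orbit and satisfies two conditions at each regular point $q\in\Sigma$:

- the normal space $\nu_q(Kq)$ is a subspace of $\Sigma$ of codimension $k$;
- $gq\in\Sigma$ implies $g\Sigma=\Sigma$.

The fixed point set of a principal isotropy group is a $k$-section [GOT, §3.2]; this is the reduction of Luna and Richardson [LR]. We need the following standard consequence of the definition.

**Lemma 2.1.** *Let $\Sigma$ be a $k$-section of $(K,V)$ in which the regular points are dense. Then $d(q,Kp)=d(q,Kp\cap\Sigma)$ for all $q\in\Sigma$ and $p\in V$.*

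*Proof.* Both sides are continuous in $q$, so we may take $q$ regular. If $p_0\in Kp$ is closest to $q$, then $\langle Xp_0,q\rangle=0$ for all $X$ in the Lie algebra of $K$. Since $X$ is skew-symmetric, $p_0\in\nu_q(Kq)\subset\Sigma$. $\square$

## 3 Examples

### 3.1 Chains

Regard $\mathbf H^n$ as a right vector space of columns, with Hermitian product $u^*v$. For each $n\ge1$ we define a *block* $(L_n,W_n)$, two $L_n$-invariant maps $\pi$ and $\rho$ on $W_n$, and an action of $(s,t)\in\mathbf{Sp}(1)^2$ commuting with $L_n$:

$$\begin{array}{|c|c|c|c|c|c|}
\hline
n&W_n&L_n&\pi&\rho&\text{action of }(s,t)\\
\hline
1&\mathbf H&\{1\}&x&|x|&sx\bar t\\
\ge2&\mathbf H^n\oplus\mathbf H^n&\mathbf{Sp}(n)&u^*v&(|u|,|v|,|u^*v|)&(u\bar s,v\bar t)\\
\hline
\end{array}$$

Here $\mathbf{Sp}(n)$ acts diagonally. In both cases $(s,t)$ preserves $\rho$ and changes $\pi$ into $s\pi\bar t$.

A pair of vectors is determined up to $\mathbf{Sp}(n)$ by its Gram matrix. Hence the $L_n$-orbits are the level sets of $(\rho,\pi)$, and the image of $(\rho,\pi)$ is the same for all $n\ge2$.

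Given a word $\mathbf n=(n_1,\dots,n_r)$ with $r\ge2$, put

$$V=V(\mathbf n)=W_{n_1}\oplus\dots\oplus W_{n_r},\qquad \hat G=\mathbf{Sp}(1)^{r+1}\times L_{n_1}\times\dots\times L_{n_r}.$$

The factor $L_{n_i}$ acts only on the $i$-th block, and $(s_0,\dots,s_r)$ acts on that block through $(s_{i-1},s_i)$. Consider the subgroups

$$K=\{s_0=s_r\},\qquad G=G(\mathbf n)=\{s_0=s_r=1\}.$$

The *chain* of $\mathbf n$ is the representation $(G,V)$.

Write $\pi_i$ and $\rho_i$ for the maps $\pi$ and $\rho$ of the $i$-th block, and set

$$\rho=(\rho_1,\dots,\rho_r),\qquad \Pi=\pi_1\pi_2\cdots\pi_r.$$

An element of $G$ preserving every $\pi_i$ has $s_0=s_1=\dots=s_r=1$. It follows that the chain is effective, and we identify $G$ with its image in $\mathbf O(V)$.

**Lemma 3.1.** *The orbits of $G$, $K$ and $\hat G$ are the level sets of $(\rho,\Pi)$, of $(\rho,\operatorname{Re}\Pi)$ and of $\rho$, respectively.*

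*Proof.* The group $\hat G$ preserves $\rho$ and changes $\Pi$ into $s_0\Pi\bar s_r$. So the three maps are invariant under the respective groups.

Suppose that $(\rho,\Pi)$ takes the same value at $p$ and $q$. Write $\pi_i(p)=c_i\theta_i$ and $\pi_i(q)=c_i\eta_i$, with $c_i\ge0$ and unit quaternions $\theta_i$, $\eta_i$. We can arrange that $\theta_1\cdots\theta_r=\eta_1\cdots\eta_r$. This is automatic if no $c_i$ vanishes, and otherwise one of the $\eta_i$ can be chosen freely. Put

$$s_i=(\eta_1\cdots\eta_i)^{-1}\theta_1\cdots\theta_i.$$

Then $s_0=s_r=1$ and $s_{i-1}\theta_i\bar s_i=\eta_i$. This element of $G$ moves each component of $p$ into the $L_{n_i}$-orbit of the corresponding component of $q$. Thus $q\in Gp$.

The other two statements follow. Indeed, $\rho$ determines $|\Pi|$, left multiplication is transitive on the quaternions of a given norm, and conjugation is transitive on those of given norm and real part. $\square$

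### 3.2 A section on which the factors commute

Let $\Sigma=\Sigma_1\oplus\dots\oplus\Sigma_r\subset V$, where $\Sigma_i=\mathbf C$ if $n_i=1$ and $\Sigma_i=\mathbf C^2\oplus\mathbf C^2$ if $n_i\ge2$. Here $\mathbf C^2\subset\mathbf H^{n_i}$ is the complex span of the first two basis vectors $e_1$, $e_2$.

Every value of $(\rho_i,\pi_i)$ with $\pi_i\in\mathbf C$ is attained on $\Sigma_i$. Hence $\Sigma$ meets every $G$-orbit on which $\Pi$ is complex. In particular, it meets every $K$-orbit.

**Proposition 3.2.** *The subspace $\Sigma$ is a $k$-section of $(K,V)$, and the $K$-regular points are dense in it.*

*Proof.* Let $\Omega\subset V$ be the set where $\Pi$ is not real and each pair $(u_i,v_i)$ is linearly independent over $\mathbf H$. It is open, dense and $K$-invariant, and $\Omega\cap\Sigma$ is dense in $\Sigma$.

Suppose that an element of $K$ fixes $p\in\Omega\cap\Sigma$. Then $s_0$ commutes with $\Pi(p)\in\mathbf C\setminus\mathbf R$, so $s_0=z\in\mathbf U(1)$. The equations $s_{i-1}\pi_i(p)\bar s_i=\pi_i(p)$ successively give $s_i=z$ for all $i$. If $n_i\ge2$, the component $A_i\in\mathbf{Sp}(n_i)$ satisfies $A_iu_i=u_iz$ and $A_iv_i=v_iz$. Therefore

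$$A_i=\operatorname{diag}(z,z,B_i),\qquad B_i\in\mathbf{Sp}(n_i-2).$$

The elements just described form a group $H$ whose fixed point set is exactly $\Sigma$. Thus $H$ is the isotropy group of every point of $\Omega\cap\Sigma$. Since every orbit in $\Omega$ meets $\Sigma$, it is a principal isotropy group. $\square$

### 3.3 The isometries

**Theorem 3.3.** *Chains of the same type are quotient equivalent.*

*Proof.* Let $\mathbf n$ and $\mathbf m$ have the same type, and mark the objects attached to $\mathbf m$ with a prime. Match the blocks of $V$ with those of $V'$ so that the letters $1$ correspond to each other. List the components of $\rho'$ according to this matching. The product $\Pi'$ is still taken in the order given by $\mathbf m$.

The maps $(\rho,\Pi)$ and $(\rho',\Pi')$ have the same image. By Lemma 3.1, equating their values defines a bijection $I:V/G\to V'/G'$. The group $\hat G/G=\mathbf{Sp}(1)^2$ acts isometrically on both orbit spaces, by $(\rho,\Pi)\mapsto(\rho,s\Pi\bar t)$, and $I$ is equivariant.

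The matching also gives a linear isometry $P:\Sigma\to\Sigma'$ that permutes the components. As complex numbers commute,

$$(\rho',\Pi')\circ P=(\rho,\Pi)\quad\text{on }\Sigma.\tag{1}$$

Consider two points of $V/G$. The group $\mathbf{Sp}(1)^2$ acts on $\mathbf H$ as $\mathbf{SO}(4)$, so we may assume that $\Pi$ is real at the first point and complex at the second. The points are then $Gp$ and $Gq$, with $p,q\in\Sigma$ and $\Pi(p)\in\mathbf R$. Lemma 3.1 gives $Gp=Kp$. By Proposition 3.2 and Lemma 2.1,

$$d(Gp,Gq)=d(q,Kp)=d(q,Kp\cap\Sigma)=d(q,Gp\cap\Sigma).$$

The same formula holds in $V'$ for $Pp$ and $Pq$. By (1), these points represent $I(Gp)$ and $I(Gq)$, and $P$ maps $Gp\cap\Sigma$ onto $G'(Pp)\cap\Sigma'$. Hence $I$ preserves the distance between the two points. $\square$

**Proposition 3.4.** *Suppose that $\mathbf m$ is a rearrangement of $\mathbf n$ and that equal letters are matched. Then $I$ preserves the dimensions of the orbits and the volumes of the principal orbits. It induces an isomorphism of graded algebras $\mathbf R[V']^{G'}\to\mathbf R[V]^G$ that commutes with the Laplacians.*

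*Proof.* Permuting the blocks now gives a linear isometry $V\to V'$ carrying $\rho$ to $\rho'$. Each level set of $\rho$ is a $\hat G$-orbit. The map $\Pi$ sends it equivariantly onto a $3$-sphere or onto $\{0\}$, with the $G$-orbits as fibers. This proves the statement about dimensions.

The image of Lebesgue measure in $V/G$ is invariant under $\hat G/G$. It is therefore determined by its image under $\rho$, and so it is preserved by $I$. Its density on the regular part is the orbit volume $\omega$, so $\omega$ is preserved as well.

By [AR, Theorem 1.1], an isometry between orbit spaces that preserves the codimensions of the orbits pulls back smooth invariant functions to smooth invariant functions. We apply this to $I$ and $I^{-1}$. Both commute with dilations, and a smooth positively homogeneous function of integer degree is a polynomial. This gives the graded isomorphism. Finally, on the regular part of the orbit space, the Laplacian of an invariant function $f$ equals $\omega^{-1}\operatorname{div}(\omega\nabla f)$. $\square$

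## 4 Structural theory of quotient equivalent representations

The results of this section are metric counterparts of the results on summands and slices in [GOT, §4]. Groups may be disconnected. We write $[v]$ for the orbit of $v$, viewed as a point of the orbit space.

### 4.1 Reducible representations

Call a point $x$ of a metric space a *pole* if for every $y\ne x$ there is $z\ne y$ with $d(x,z)=d(x,y)+d(y,z)$.

**Lemma 4.1.** *The point $[p]\in V/G$ is a pole if and only if $G$ fixes $p$.*

*Proof.* If $p$ is fixed and $y=[q]$, take $z=[2q-p]$. Conversely, let $[p]\neq[0]$ be a pole and take $y=[0]$. There is $q\ne0$ such that $|gp-q|\ge|p|+|q|$ for all $g\in G$. Hence $gp=-|p|q/|q|$ for all $g$. $\square$

In the next two lemmas, $(G,V)$ has no nonzero fixed vector and $I:V/G\to V'/G'$ is an isometry. Write $v\sim v'$ if $I[v]=[v']$. For an invariant set $A\subset V$, let $A'\subset V'$ be the corresponding invariant set. Then

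$$d(v,A)=d(v',A')\quad\text{whenever }v\sim v'.\tag{2}$$

By Lemma 4.1, $(G',V')$ has no nonzero fixed vector and $0\sim0$. In particular, $I$ preserves norms.

**Lemma 4.2.** *The assignment $U\mapsto U'$ is a homeomorphism between the spaces of invariant subspaces of $V$ and of $V'$. It preserves inclusions and orthogonal complements. If $v\sim v'$, then the orthogonal projections of $v$ to $U$ and of $v'$ to $U'$ also correspond.*

*Proof.* The function $g\mapsto\langle gv,w\rangle$ has mean zero on $G$. Its maximum therefore vanishes only if it vanishes identically. In other words, $Gv\perp Gw$ if and only if $d([v],[w])^2=|v|^2+|w|^2$. Thus $I$ preserves orthogonality of orbits.

It follows that $U'=((U^\perp)')^\perp$, which is a linear subspace. The same argument applies to $I^{-1}$, so we obtain a bijection preserving inclusions and complements. By (2), it preserves the Hausdorff distance between unit balls, and hence it is a homeomorphism.

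Finally, if $u$ is the projection of $v$ to $U$, then $[u]$ is the unique point of $U/G$ closest to $[v]$. $\square$

### 4.2 Slice representations

**Lemma 4.3.** *Let $U\subset V$ be an invariant subspace, and let $p\in U^\perp$ and $p\sim p'$. The relation $p+u\sim p'+u'$, for $u\in U$ and $u'\in U'$, defines an isometry*

$$J:U/G_p\longrightarrow U'/G'_{p'}$$

*which covers the restriction $I:U/G\to U'/G'$.*

*Proof.* The $G_p$-orbits in $U$ parametrize the $G$-orbits in $V$ whose projection to $U^\perp$ is $Gp$. By Lemma 4.2, $J$ is therefore a well defined bijection covering $I$.

Let $0<t<1$. The point $[p+tu]$ lies at distance $t|u|$ from $[p]$ and at distance $(1-t)|u|$ from $[p+u]$. We claim that it is the only such point. Any such point has a representative $w$ with $|w-p-u|=(1-t)|u|$, and there is $g\in G$ with $|w-gp|=t|u|$. Then

$$|u|^2\ge|p+u-gp|^2=|u|^2+|p-gp|^2.$$

Hence $gp=p$ and $w=p+tu$, as claimed.

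Consequently, $p+u\sim p'+u'$ implies $p+tu\sim p'+tu'$. Now for $u_1,u_2\in U$,

$$t^{-2}d([p+tu_1],[p+tu_2])^2=\min_{g\in G}\big(t^{-2}|gp-p|^2+|gu_1-u_2|^2\big).$$

By compactness of $G$, the right hand side tends to $\min_{g\in G_p}|gu_1-u_2|^2$ as $t\to0$. The same holds in $V'$, so $J$ is an isometry. $\square$

### 4.3 Rigidity of the blocks

**Lemma 4.4.** *Let $(L,W)$ be a representation and let $J:W_n/L_n\to W/L$ be an isometry.*

*(a) If $n=1$, then $\dim W=4$ and $L$ acts trivially.*

*(b) If $n\ge2$, then $W$ can be identified isometrically with some $W_m$, $m\ge2$, in such a way that $L$ has the orbits of $L_m$ and $J$ preserves $\rho$.*

*Proof.* In case (a), every point of $W/L$ is a pole, and Lemma 4.1 applies.

In case (b), the nonzero proper invariant subspaces of $W_n$ are

$$E_\lambda=\{(u,u\lambda):u\in\mathbf H^n\}\quad(\lambda\in\mathbf H),\qquad E_\infty=0\oplus\mathbf H^n.$$

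They are irreducible and form a $4$-sphere. By Lemma 4.2, $W=E_0'\oplus E_\infty'$ is an orthogonal sum of two irreducible modules, and its nonzero proper invariant subspaces form a $4$-sphere too.

For a sum of two irreducible modules, this space consists of two points if the summands are inequivalent. Otherwise it is the projective line over the commuting algebra of a summand. So $E_0'$ and $E_\infty'$ are equivalent and of quaternionic type. Identify both with $\mathbf H^m$. Then $L$ acts through the diagonal $\mathbf{Sp}(m)$, and these two groups have the same invariant subspaces.

The squared distances from $(u,v)$ to $E_\lambda$ and to $E_\infty$ are

$$\frac{|v-u\lambda|^2}{1+|\lambda|^2}\qquad\text{and}\qquad|u|^2.\tag{3}$$

They determine the Gram matrix of $(u,v)$, so they separate the $L_n$-orbits. By (2), the distances to the invariant subspaces of $W$ separate the $L$-orbits. As these functions are $\mathbf{Sp}(m)$-invariant, $L$ has the orbits of $\mathbf{Sp}(m)$.

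Again by (2), $J$ preserves $|u|$, $|v|$ and the minimum of the numbers (3). This minimum is the smaller eigenvalue of the Gram matrix, namely

$$\tfrac12\Big(|u|^2+|v|^2-\sqrt{(|u|^2-|v|^2)^2+4|u^*v|^2}\Big).$$

So $J$ preserves $|u^*v|$ as well. Since $\rho$ takes the value $(1,1,0)$ on $W_n$, we must have $m\ge2$. $\square$

Let $N_n\subset\mathbf O(W_n)$ be the group of all orthogonal maps preserving $\rho$. Thus $N_1=\mathbf O(4)$.

**Lemma 4.5.** *For $n\ge2$, the group $N_n$ is the image of $\mathbf{Sp}(n)\times\mathbf{Sp}(1)^2$. For all $n$, the map $\pi$ is equivariant with respect to a homomorphism $N_n\to\mathbf O(4)$ with kernel $L_n$.*

*Proof.* Let $n\ge2$ and $g\in N_n$. Then $g=(g_1,g_2)$ preserves the two summands, and $|(g_1u)^*(g_2v)|=|u^*v|$. The equality case of the Cauchy–Schwarz inequality gives $g_2(u\mathbf H)=(g_1u)\mathbf H$. For $u\ne0$ we can therefore write

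$$g_2(u\lambda)=(g_1u)\,\sigma_u(\lambda),\qquad\sigma_u\in\mathbf O(\mathbf H).$$

If $u$ and $w$ are linearly independent over $\mathbf H$, then so are $g_1u$ and $g_1w$, because $g_2$ is injective. Additivity then gives $\sigma_u=\sigma_{u+w}=\sigma_w$. Since $n\ge2$, the map $\sigma=\sigma_u$ does not depend on $u$.

Composing $g$ with an element of $\mathbf{Sp}(1)^2$, we may assume $\sigma(1)=1$, that is, $g_1=g_2$. The displayed identity now shows that $\sigma$ is an automorphism of $\mathbf H$, so it is inner. Composing with a suitable $(s,s)$ makes $\sigma$ the identity, and then $g\in\mathbf{Sp}(n)$.

The pair $(s,t)$ preserves $\pi$ only if $(s,t)=\pm(1,1)$, and $(-1,-1)$ acts as $-1\in L_n$. This proves the second statement for $n\ge2$. For $n=1$ it is trivial. $\square$

## 5 Representations quotient equivalent to a chain

Call a subgroup of $\mathbf O(V')$ *maximal* if it contains every orthogonal map that preserves each of its orbits. Every representation has the same orbits as a unique maximal group, and that group is compact.

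**Theorem 5.1.** *Let $G'\subset\mathbf O(V')$ be maximal, and suppose that $(G',V')$ is quotient equivalent to the chain of $\mathbf n$. Then there are a word $\mathbf m$ of the same type and a linear isometry $V'\to V(\mathbf m)$ conjugating $G'$ onto $G(\mathbf m)$.*

*Proof.* Let $(G,V)$ be the chain of $\mathbf n$, with blocks $V_1,\dots,V_r$, and let $I:V/G\to V'/G'$ be an isometry. Since $r\ge2$, the chain has no nonzero fixed vector. Lemma 4.2 gives an invariant orthogonal decomposition $V'=V_1'\oplus\dots\oplus V_r'$.

We first identify the summands. Call $p\in V_j^\perp$ *generic* if $\pi_i(p)\ne0$ for all $i\ne j$. An element of $G$ fixing such a point has $s_0=\dots=s_{j-1}=1$, as one sees by starting from $s_0$. It also has $s_j=\dots=s_r=1$, as one sees by starting from $s_r$. So $G_p$ acts on $V_j$ as $L_{n_j}$.

Let $p\sim p'$. By Lemmas 4.3 and 4.4, we can identify $V_j'$ with a block $W_{m_j}$ on which $G'_{p'}$ has the orbits of $L_{m_j}$. Here $m_j=1$ if and only if $n_j=1$. As $J$ covers $I$, the map $\rho$ of this block is the one obtained by transporting $\rho_j$ through $I$. In particular, it is $G'$-invariant and does not depend on $p$ or $p'$.

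Consequently the subgroup $N_{m_j}\subset\mathbf O(V_j')$ does not depend on these choices. Neither does $L_{m_j}$, which is either trivial or the only simple factor of $N_{m_j}$ of rank greater than one.

Fix one such identification for each $j$, and use the notation $\pi_i$, $\rho$ on $V'$ as well. By the last statement of Lemma 4.2, $I$ preserves $\rho$, and so it preserves genericity. We have the following two facts.

1. For every generic $p'\in(V_j')^\perp$, the group $G'_{p'}$ has the orbits of $L_{m_j}$ on $V_j'$.
2. The $G'$-orbits in $(V_j')^\perp$ are the level sets of $\rho$.

The second holds because $\Pi$ vanishes on $V_j^\perp$, so that Lemma 3.1 gives the corresponding statement for $G$.

Let $L_{m_j}$ act on $V'$ through the $j$-th block alone. By fact 1, it preserves the $G'$-orbits of a dense set of points. By continuity it preserves all $G'$-orbits. Maximality now gives

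$$\prod_jL_{m_j}\ \subset\ G'\ \subset\ \prod_jN_{m_j}.$$

By Lemma 4.5, $G'$ is the full preimage in $\prod_j N_{m_j}$ of a closed subgroup $Q\subset\mathbf O(4)^r$.

We next determine $Q$. Fix $j$ and unit quaternions $\theta=(\theta_i)_{i\ne j}$. Let $p_\theta\in(V_j')^\perp$ be the point whose $i$-th component is $\theta_i$ if $m_i=1$, and $(e_1,e_1\theta_i)$ otherwise. These points are generic, and $\rho$ has the same value at all of them. By fact 2, $Q$ is transitive on the product of any $r-1$ of the unit spheres.

Suppose that an element of $Q$ fixes $\theta$. After multiplication by elements of the groups $L_{m_i}$, a lift of it to $G'$ fixes $p_\theta$. By fact 1, the element acts trivially on the $j$-th sphere. It then has a fixed point on each of the $r$ spheres. The same argument, applied with every other index in place of $j$, shows that it is the identity.

Thus $Q$ is diffeomorphic to $(S^3)^{r-1}$. In particular, it is compact, connected and simply connected, and hence a product of simple groups. There are $r-1$ factors because $\pi_3(Q)=\mathbf Z^{r-1}$. Each has dimension $3$ because $\dim Q=3(r-1)$. Therefore $Q\cong\mathbf{Sp}(1)^{r-1}$.

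Write the elements of $Q$ as $(s_1,\dots,s_{r-1})$ and put $s_0=1$. The action of $Q$ on the $j$-th sphere lifts to a homomorphism $Q\to\mathbf{Sp}(1)^2$. Every homomorphism $Q\to\mathbf{Sp}(1)$ is trivial or conjugate to a projection. After changing the identification $V_j'=W_{m_j}$ by an element of $\mathbf{Sp}(1)^2$, this action is therefore

$$\theta_j\longmapsto s_{\alpha(j)}\,\theta_j\,\bar s_{\beta(j)},\qquad\alpha(j),\beta(j)\in\{0,\dots,r-1\}.$$

Form the graph with vertices $0,\dots,r-1$ and, for each $j$, an edge from $\alpha(j)$ to $\beta(j)$. Loops and multiple edges are allowed. The direction of an edge can be reversed by changing the identification of its block through

$$x\mapsto\bar x\qquad\text{or}\qquad(u,v)\mapsto(v,u),\tag{4}$$

since these maps replace $\pi$ by $\bar\pi$.

The graph has $r$ vertices and $r$ edges, so it contains a cycle. Direct the edges $j_1,\dots,j_l$ of this cycle consecutively. Then $\operatorname{Re}(\theta_{j_1}\cdots\theta_{j_l})$ is a nonconstant $Q$-invariant function. Since $Q$ is transitive on any product of $r-1$ spheres, $l=r$. Hence the whole graph is one cycle through all the vertices.

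Renumber the blocks and the vertices along this cycle, starting at $0$. Then $Q$ acts on the $j$-th sphere through $(s_{j-1},s_j)$, where $s_0=s_r=1$. The full preimage of this group is $G(\mathbf m)$, with $\mathbf m$ the reordered word. $\square$

**Corollary 5.2.** *The chains of $\mathbf n$ and $\mathbf m$ are orbit equivalent if and only if $\mathbf m$ is $\mathbf n$ or its reverse.*

*Proof.* Reversing the order of the blocks and applying (4) in each of them permutes the components of $\rho$ and replaces $\Pi$ by $\bar\Pi$. By Lemma 3.1, this is an orbit equivalence.

For the converse, we first show that $G(\mathbf n)$ is maximal. A letter $1$ contributes one irreducible summand of dimension $4$, and a letter $n\ge2$ contributes two of dimension $4n$. Groups with the same orbits have the same invariant subspaces. By Theorem 5.1, the maximal group with the orbits of $G(\mathbf n)$ is therefore conjugate to the group of a rearrangement of $\mathbf n$. It is connected and has the dimension of $G(\mathbf n)$, so it equals $G(\mathbf n)$.

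An orbit equivalence between two chains fixes the origin, and hence is linear. By maximality, it conjugates one group onto the other.

If all letters are $1$, there is nothing left to prove. Otherwise there are at least three irreducible summands. List them block by block, with $u_i$ before $v_i$. Each simple factor of $G(\mathbf n)$ acts nontrivially on exactly two summands, which are consecutive, and every consecutive pair arises in this way. In particular, the summands are pairwise inequivalent, so they are uniquely determined.

Join two summands when some simple factor acts nontrivially on both. The resulting path, labeled by the dimensions of the summands, is invariant under conjugation of the group. It determines $\mathbf n$ up to reversal. $\square$

*Proof of Theorem 2.* Part (a) follows from Theorems 3.3 and 5.1, and part (b) is Corollary 5.2.

By Lemma 3.1, the orbit space of a chain of type $(a,b)$ has dimension $a+3b+3$. Let $(G',V')$ be any representation in its class, orbit equivalent to the chain of $\mathbf m$. Comparing $\dim G'$ with the dimension of a principal orbit gives

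$$\dim G'\ \ge\ \dim V(\mathbf m)-(a+3b+3)\ \ge\ (4a+16b)-(a+3b+3)=3a+13b-3.$$

The second inequality is strict if some letter of $\mathbf m$ exceeds $2$. If all letters are $1$ or $2$, then

$$\dim G(\mathbf m)=3(a+b-1)+10b=3a+13b-3.$$

So these chains are reduced, and every reduced member of the class is orbit equivalent to one of them. This proves (c). $\square$

*Proof of Theorems 1 and 3.* The words $(1,1,2)$ and $(1,2,1)$ have the same type, and neither is the reverse of the other. Theorem 1 thus follows from Theorem 2.

The chain of the word $(3,1,\dots,1)$ of length $2N$ has type $(2N-1,1)$. There are $2N$ words of this type in the letters $1$ and $2$, and reversal groups them into $N$ pairs. Likewise, there are $\binom{2a}{a}$ such words of type $(a,a)$, and their chains have dimension $20a$. Theorem 3 now follows from Theorem 2. $\square$

**Remark 5.3.** A principal isotropy group of the chain of $\mathbf n$ is $\prod_{n_i\ge2}\mathbf{Sp}(n_i-2)$. Its fixed point set is the space of the chain with letters $\min(n_i,2)$. This $k$-section is minimal, because a smaller one would give a member of the class of dimension less than $4a+16b$. Hence every member of the class has copolarity $3a+13b-3$. For these representations, the orbit space determines the copolarity but in general not the action on the minimal $k$-section.

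**Final questions**

1. Is the minimal reduction of an irreducible representation unique up to orbit equivalence?
2. In our examples, the effective minimal reductions in a class have isomorphic groups. Does the orbit space always determine this group, or at least its Lie algebra?
3. Is there a failure of uniqueness in which the groups have no normal subgroup locally isomorphic to $\mathbf{Sp}(1)$?

## References

[AR] M. M. Alexandrino and M. Radeschi, *Isometries between leaf spaces*, Geom. Dedicata **174** (2015), 193–201; arXiv:1111.6178.

[D] J. Dadok, *Polar coordinates induced by actions of compact Lie groups*, Trans. Amer. Math. Soc. **288** (1985), 125–137.

[FKM] D. Ferus, H. Karcher and H. F. Münzner, *Cliffordalgebren und neue isoparametrische Hyperflächen*, Math. Z. **177** (1981), 479–502.

[GL1] C. Gorodski and A. Lytchak, *On orbit spaces of representations of compact Lie groups*, J. reine angew. Math. **691** (2014), 61–100; arXiv:1109.1739.

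[GL2] C. Gorodski and A. Lytchak, *Isometric actions on spheres with an orbifold quotient*, Math. Ann. **365** (2016), 1041–1067; arXiv:1407.5863.

[GOT] C. Gorodski, C. Olmos and R. Tojeiro, *Copolarity of isometric actions*, Trans. Amer. Math. Soc. **356** (2004), 1585–1608.

[LR] D. Luna and R. W. Richardson, *A generalization of the Chevalley restriction theorem*, Duke Math. J. **46** (1979), 487–496.

[M] R. A. E. Mendes, *Lifting isometries of orbit spaces*, Bull. London Math. Soc. **53** (2021), 1621–1626; arXiv:2004.00097.

[MR] R. A. E. Mendes and M. Radeschi, *Singular Riemannian foliations and their quadratic basic polynomials*, Transform. Groups **25** (2020), 251–277.

[R] M. Radeschi, *Clifford algebras and new singular Riemannian foliations in spheres*, Geom. Funct. Anal. **24** (2014), 1660–1682.

[St] E. Straume, *On the invariant theory and geometry of compact linear groups of cohomogeneity $\le3$*, Differential Geom. Appl. **4** (1994), 1–23.

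[Sw] E. Swartz, *Matroids and quotients of spheres*, Math. Z. **241** (2002), 247–269.
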